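\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A uniform model for threshold levels of affine fusion rules}
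\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold level of a tensor invariant is the least level at which it contributes to the fusion rule. We describe the number of invariants with a given threshold level, for all triples of dominant weights and all simple Lie algebras of rank at least two. It is the multiplicity of a character of a Levi subalgebra in a tensor product of three explicitly presented modules over a polynomial ring. For $\mathfrak{sl}_3$ this is the B\'egin--Mathieu--Walton formula. We deduce a reduction of fusion coefficients to Levi multiplicities on a full-dimensional cone, a positive rule for the fusion of two Cartan powers of the adjoint representation in types $F_4$, $E_6$, $E_7$, $E_8$, and an inequality between tensor products.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

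The aim of this paper is a type-independent description of the way in which fusion coefficients depend on the level. Let $\g$ be a complex simple Lie algebra, and let $N_k=N_k(\la_1,\la_2,\la_3)$ be the level $k$ fusion coefficient of three dominant weights. It increases with $k$ until it reaches the dimension of $(V(\la_1)\otimes V(\la_2)\otimes V(\la_3))^{\g}$. The jump $N_k-N_{k-1}$ is the multiplicity of the \emph{threshold level} $k$, a notion that goes back to \cite{CMW,KMSW}.

For tensor products of Kirillov--Reshetikhin crystals, level restriction is a condition on the statistic $\varepsilon_0$. In the one-column case, the quantum Lakshmibai--Seshadri paths of Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS,LNSSS2} compute this statistic in every untwisted type. The crystal of an irreducible $\g$-module usually has no affine structure, so this method does not apply to $N_k$ itself.

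The Kac--Walton formula \cite{Wa} gives $N_k$ in all types, but as an alternating sum. One can also describe $N_k$ as the dimension of a common kernel of powers of root operators \cite{GW,FSV,Be,FF}. The threshold levels were determined explicitly for $\mathfrak{sl}_3$ in \cite{BMW} and studied for $\mathfrak{sl}_4$ in \cite{BKMW}. In type $A$, a positive rule for $N_k$ follows from the puzzle rule for quantum Littlewood--Richardson coefficients \cite{BKPT}.

We show that the formula of \cite{BMW} is a special case of a uniform statement. The highest root $\theta$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, with Levi subalgebra $\fl=\g_0$. The quotient $M(\la)=V(\la)/f_\theta V(\la)$ is a module over the polynomial ring $S=\Sym(\g_{-1})$. It is defined by one irreducible $\fl$-module of relations (two in type $A$). Our main result is the identity
\begin{equation}\label{eq:main}
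N_k-N_{k-1}=\bigl[\,M(\la_1)\otimes_S M(\la_2)\otimes_S M(\la_3):\C_{k\theta}\,\bigr]_{\fl}\,,
\end{equation}
valid at every level at which the three weights are integrable. The right-hand side has no signs and is symmetric in the three weights, and a single module serves for all levels. The proof rests on two known theorems: the Garland--Lepowsky resolution \cite{GL} and Teleman's vanishing theorem \cite{Te}. It applies them at level $k-1$ to identify what is new at level $k$.

This falls short of the main open problem, which is a positive combinatorial rule for all $N_k$ in all types. The right-hand side of \eqref{eq:main} is the dimension of an explicit space of polynomials, and we construct a basis of that space only in special cases.

Section~\ref{s2} fixes notation and states the results that we use. In Section~\ref{s3} we prove \eqref{eq:main}, starting from a version for any number of weights. Section~\ref{s4} derives explicit formulas, and Section~\ref{s5} gives the application to tensor products.

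%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{s2}

\subsection{The grading by the highest root}

Throughout, $\g$ has rank at least two. Let $I$ be its set of Dynkin nodes, with simple roots $\al_i$, fundamental weights $\om_i$ and Chevalley generators $e_i,f_i$. For a positive root $\beta$, let $e_\beta$ and $f_\beta$ be root vectors of weights $\beta$ and $-\beta$. For a dominant weight $\la$, let $V(\la)$ be the irreducible module with highest weight vector $v_\la$, and set
\[
|\la|=\pair{\theta^\vee}{\la},\qquad \la^{(i)}=\pair{\al_i^\vee}{\la}.
\]

The eigenspaces of $\operatorname{ad}\theta^\vee$ give a grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\fl\oplus\g_1\oplus\g_2,\qquad \g_2=\C e_\theta,\quad \g_{-2}=\C f_\theta .
\]
Let $J=\{j\in I\mid \pair{\theta^\vee}{\al_j}=1\}$. This is the set of neighbors of the affine node, and $\fl$ is the Levi subalgebra with node set $I\setminus J$. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}e_\theta:\g_{-1}\to\g_1$ is bijective. Since $\theta-\al_j$ is a root for $j\in J$, we have $[\g_{\pm1},\g_{\pm1}]=\g_{\pm2}$.

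Let $L$ be the subgroup with Lie algebra $\fl$ of the simply connected group of $\g$. We write $V_\fl(\la)=U(\fl)v_\la$, and $\C_{k\theta}$ for the one-dimensional $\fl$-module of weight $k\theta$. The multiplicity of an irreducible $\fl$-module $Y$ in $X$ is denoted by $[X:Y]_\fl$. The element $f_\theta$ is central in $\fu^-=\g_{-1}\oplus\g_{-2}$, and
\[
S:=\Sym(\g_{-1})=U(\fu^-)/(f_\theta).
\]

\subsection{Fusion coefficients}

Fix dominant weights $\la_1,\dots,\la_n$ and distinct nonzero complex numbers $z_1,\dots,z_n$, and put $\ell=\max_i|\la_i|$. The current algebra $\g[t]$ acts on
\[
W=V(\la_1)\otimes\dots\otimes V(\la_n)
\]
by evaluation at $z_i$ in the $i$th factor. Let $T=e_\theta\otimes t$, and define
\[
B_k=\{w\in W^{\g}\mid T^{k+1}w=0\}\qquad(k\ge-1).
\]
These subspaces increase with $k$ and exhaust $W^\g$. For $k\ge\ell$, the level $k$ fusion coefficient of $\la_1,\dots,\la_n$, that is, the dimension of the space of genus zero conformal blocks, is
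\[
N_k(\la_1,\dots,\la_n)=\dim B_k ;
\]
see \cite{FSV,Be}. For $n=3$ this is the multiplicity of $V(\la_3)^*$ in the level $k$ fusion of $V(\la_1)$ and $V(\la_2)$. We set $N_k=0$ for $k<\ell$.

\subsection{Two theorems on integrable modules}

Identify $\g[t]$ with the nonpositive part of the loop algebra, so that $T$ is the affine Chevalley generator $f_0$. Let $\cH_k$ be the integrable module of highest weight $k\Lambda_0$. As a $\g[t]$-module it is generated by one vector $v$, with defining relations $\g v=0$ and $T^{k+1}v=0$. Hence $B_k=\Hom_{\g[t]}(\cH_k,W)$. We write
\[
\Ext^p(X,W)=H^p\bigl(\g[t],\g;\Hom_\C(X,W)\bigr).
\]
Short exact sequences of $\g[t]$-modules $X$ on which $\g$ acts locally finitely give long exact sequences of these groups.

\begin{theorem}[Teleman \cite{Te}; see also \cite{Te2}]\label{T:Teleman}
Let $k\ge0$.
\begin{enumerate}
\item If $\ell\le k$, then $\Ext^p(\cH_k,W)=0$ for all $p>0$.
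\item If $\ell=k+1$, then $\Ext^p(\cH_k,W)=0$ for all $p\ge0$.
\end{enumerate}
\end{theorem}

Part (2) is the singular case of Teleman's Borel--Weil--Bott theorem: some $\la_i+\rho$ lies on the affine wall $\pair{\theta^\vee}{\cdot}=k+h^\vee$. It shows that $B_{\ell-1}=0$, in agreement with our convention for $N_{\ell-1}$.

For an affine weight $\Lambda$ whose finite part $\bar\Lambda$ is dominant, let $C(\Lambda)$ be the generalized Verma module. As a $\g[t]$-module it is $U(\g[t])\otimes_{U(\g)}V(\bar\Lambda)$. Write $r_i$ for the simple reflections and $\cdot$ for the dot action. We need the first terms of the Garland--Lepowsky resolution.

\begin{theorem}[\cite{GL}; see also {\cite[Chapter~9]{Ku}}]\label{T:GL}
For $k\ge0$ and $\Lambda=k\Lambda_0$, there is an exact sequence of modules over the affine Lie algebra
\[
\bigoplus_{j\in J}C(r_0r_j\cdot\Lambda)\longrightarrow C(r_0\cdot\Lambda)\longrightarrow C(\Lambda)\longrightarrow\cH_k\longrightarrow0 .
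\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two descriptions of the threshold spaces}\label{s3}

\subsection{A description inside the tensor product}

\begin{definition}
Let $A_k\subset W$ be the space of vectors of weight $k\theta$ that are annihilated by $[\fl,\fl]$, by $\g_1$, and by $\g_1\otimes t$.
\end{definition}

Unlike the definition of $B_k$, this involves no power of an operator. The level enters only through the weight.

\begin{theorem}\label{T:A}
For every $k\ge\ell$, the operator $T^k$ induces an isomorphism $B_k/B_{k-1}\xrightarrow{\ \sim\ }A_k$.
\end{theorem}

\begin{proof}
If $k=0$, then $W$ is trivial and the claim is clear. Assume $k\ge1$.

Let $w\in B_k$ and $u=T^kw$. Then $u$ has weight $k\theta$. It is annihilated by $[\fl,\fl]$ and $\g_1$, because these commute with $T$. Given $x\in\g_1$, write $x=[y,e_\theta]$ with $y\in\g_{-1}$. The element $[y,T]=x\otimes t$ commutes with $T$, and $yw=0$, so
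\[
0=yT^{k+1}w=(k+1)(x\otimes t)u .
\]
Thus $T^k$ maps $B_k$ to $A_k$. The kernel is $B_{k-1}$ by definition.

For surjectivity, let $u\in A_k$. Each $e_i$ lies in $[\fl,\fl]$ or in $\g_1$, so $u$ is annihilated by all $e_i$. Also $Tu=0$, since $T\in[\g_1,\g_1\otimes t]$. We apply Theorem~\ref{T:GL} at level $k-1$, that is, to $\Lambda=(k-1)\Lambda_0$. As $\pair{\al_0^\vee}{\al_j}=-1$ for $j\in J$,
\[
r_0\cdot\Lambda=\Lambda-k\al_0,\qquad r_0r_j\cdot\Lambda=r_0\cdot\Lambda-\al_0-\al_j .
\]
The finite part of $r_0\cdot\Lambda$ is $k\theta$. Hence there is a $\g[t]$-homomorphism
\[
\varphi:C(r_0\cdot\Lambda)\longrightarrow W
\]
that sends the highest weight vector $v$ to $u$.

The weight space of $C(r_0\cdot\Lambda)$ of weight $r_0r_j\cdot\Lambda$ is spanned by
\[
(e_{\theta-\al_j}\otimes t)\,v\qquad\text{and}\qquad Tf_jv .
\]
The first vector lies in $\ker\varphi$ because $e_{\theta-\al_j}\in\g_1$. So does the second, because $[e_\theta,f_j]\in\g_1$ and
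\[
Tf_ju=f_jTu+([e_\theta,f_j]\otimes t)u=0 .
\]
The module $C(r_0r_j\cdot\Lambda)$ is generated over $\g[t]$ by its highest weight vector, so $\varphi$ vanishes on its image. By exactness, $\varphi$ factors through
\[
K=\ker\bigl(C(\Lambda)\to\cH_{k-1}\bigr).
\]
We normalize the map $C(r_0\cdot\Lambda)\to C(\Lambda)$ so that it sends $v$ to $T^kv_\Lambda$.

Since $\ell\le k$, one of the two parts of Theorem~\ref{T:Teleman} applies at level $k-1$ and gives $\Ext^1(\cH_{k-1},W)=0$. Therefore the map $K\to W$ extends to $C(\Lambda)$. The image $w$ of $v_\Lambda$ under this extension lies in $W^\g$ and satisfies $T^kw=u$. Finally $T^{k+1}w=Tu=0$, so $w\in B_k$.
\end{proof}

\subsection{The modules $M(\la)$}

\begin{definition}
For a dominant weight $\la$, set $M(\la)=V(\la)/f_\theta V(\la)$. Let $M(\la)_m$ be the subspace on which $\theta^\vee$ acts by $|\la|-m$.
\end{definition}

This is a graded $S$-module with a compatible action of $\fl$.

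\begin{prop}\label{P:pres}
We have $M(\la)_m=0$ for $m>|\la|$, and
\[
M(\la)\cong\bigl(S\otimes V_\fl(\la)\bigr)\Big/\sum_{j\in J}S\cdot U(\fl)\bigl(f_j^{\,\la^{(j)}+1}\otimes v_\la\bigr).
\]
\end{prop}

\begin{proof}
By $\mathfrak{sl}_2$-theory, the image of $f_\theta$ contains every eigenspace of $\theta^\vee$ with negative eigenvalue. This proves the first claim. The module $V(\la)$ is the quotient of the parabolic Verma module $U(\fu^-)\otimes V_\fl(\la)$ by the submodules generated by the vectors $f_j^{\la^{(j)}+1}\otimes v_\la$, $j\in J$. These are highest weight vectors, so they generate those submodules under $U(\fu^-)U(\fl)$. Dividing by the image of $f_\theta$ gives the presentation.
\end{proof}

\subsection{The triple tensor product}

From now on $n=3$. Define
\[
\bM=M(\la_1)\otimes_SM(\la_2)\otimes_SM(\la_3),\qquad
\tau_k(\la_1,\la_2,\la_3)=[\bM:\C_{k\theta}]_\fl .
\]
The action of $\theta^\vee$ shows that $\C_{k\theta}$ can occur only in the component $\bM_m$ of degree
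\begin{equation}\label{eq:m}
m=|\la_1|+|\la_2|+|\la_3|-2k .
\end{equation}
We can now state the main result.

\begin{theorem}\label{T:main}
For every $k\ge\ell$ we have $N_k-N_{k-1}=\tau_k$. Consequently,
\[
N_k(\la_1,\la_2,\la_3)=\sum_{p=\ell}^{k}\tau_p(\la_1,\la_2,\la_3),\qquad
\dim W^\g=\sum_{p\ge\ell}\tau_p(\la_1,\la_2,\la_3).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{T:A}, we must show that $\dim A_k=\tau_k$. View $W$ as a module over $\g\otimes\C^3=\g^{\oplus3}$. Let $H\subset\C^3$ be the span of $(1,1,1)$ and $(z_1,z_2,z_3)$. Products of two elements of $H$ span $\C^3$, because the $z_i$ are distinct. So the Lie algebra generated by $\g_{\pm1}\otimes H$ is
\[
\fa^\pm=(\g_{\pm1}\otimes H)\oplus(\g_{\pm2}\otimes\C^3).
\]
By definition, $\dim A_k=[W^{\fa^+}:\C_{k\theta}]_\fl$.

Under the tensor product of the contravariant forms, $W^{\fa^+}$ is the orthogonal complement of $\fa^-W$. Distinct weight spaces are orthogonal. Hence the $\fl$-modules $W^{\fa^+}$ and $W/\fa^-W$ have the same character, and it remains to identify the latter with $\bM$.

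The quotient of $W$ by the image of $\g_{-2}\otimes\C^3$ is $M(\la_1)\otimes_\C M(\la_2)\otimes_\C M(\la_3)$. By Lagrange interpolation,
\[
H=\Bigl\{c\in\C^3\ \Big|\ \sum_ib_ic_i=0\Bigr\},\qquad b_i=\prod_{i'\ne i}(z_i-z_{i'})^{-1}\ne0 .
\]
Let $D$ be the automorphism of this quotient that multiplies $M(\la_i)_m$ by $b_i^m$ in the $i$th factor. It commutes with $\fl$, and for $x\in\g_{-1}$,
\[
D\,\bigl(x\otimes(c_1,c_2,c_3)\bigr)\,D^{-1}=x\otimes(b_1c_1,b_2c_2,b_3c_3).
\]
Thus we may replace $H$ by the plane $c_1+c_2+c_3=0$. Taking the quotient by the corresponding operators identifies the three actions of $\g_{-1}$. The result is the tensor product over $S$.
\end{proof}

\subsection{A model by polynomials}

The graded dual of $S$ is the ring of polynomial functions on $\g_{-1}$. Multiplication by $x\in\g_{-1}$ is dual to the derivative $\partial_x$. We say that a polynomial $P$ has \emph{degree at most $a$ along $x$} if $\partial_x^{a+1}P=0$. Put
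\[
E=V_\fl(\la_1)\otimes V_\fl(\la_2)\otimes V_\fl(\la_3).
\]

\begin{prop}\label{P:poly}
The dual of $\bM_m$ is the space of homogeneous polynomial maps $F:\g_{-1}\to E^*$ of degree $m$ with the following property. For all $g_1,g_2,g_3\in L$, $i\in\{1,2,3\}$ and $j\in J$, the polynomial
\[
\pair{F(\,\cdot\,)}{g_1v_{\la_1}\otimes g_2v_{\la_2}\otimes g_3v_{\la_3}}
\]
has degree at most $\la_i^{(j)}$ along $g_if_j$. For $m$ as in \eqref{eq:m}, the number $\tau_k$ is the dimension of the subspace on which $\fl$ acts by the character $-k\theta$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:pres} and right exactness of the tensor product, $\bM$ is the quotient of $S\otimes E$ by the relations of the three factors. The space $U(\fl)(f_j^{a+1}\otimes v_\la)$ is spanned by the elements $(gf_j)^{a+1}\otimes gv_\la$ with $g\in L$. Each $V_\fl(\la)$ is spanned by the vectors $gv_\la$. The claim follows by taking annihilators.
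\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit formulas for fusion coefficients}\label{s4}

\subsection{The case of $\mathfrak{sl}_3$}

Here $\fl$ is the Cartan subalgebra and $S=\C[f_1,f_2]$. Put $a_j=\min_i\la_i^{(j)}$. Then
\[
\bM=\C[f_1,f_2]/(f_1^{a_1+1},f_2^{a_2+1}),
\]
with generator of weight $\la_1+\la_2+\la_3$. Suppose that this weight is $c_1\al_1+c_2\al_2$ with $c_1,c_2\in\Z$. The only possible monomial of weight $k\theta$ is $f_1^{c_1-k}f_2^{c_2-k}$. By Theorem~\ref{T:main}, the threshold levels have multiplicity one and fill the interval
\[
\max(\ell,\,c_1-a_1,\,c_2-a_2)\le k\le\min(c_1,c_2).
\]
This is the formula of B\'egin, Mathieu and Walton \cite{BMW}.

\subsection{Reduction to the Levi subalgebra}

Put $\sigma=|\la_1|+|\la_2|+|\la_3|$.

\begin{cor}\label{C:Levi}
For $k\ge\ell$,
\[
N_k-N_{k-1}\le\bigl[\Sym^{\sigma-2k}(\g_{-1})\otimes E:\C_{k\theta}\bigr]_\fl\,,
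\]
with equality if $\sigma-2k\le\la_i^{(j)}$ for all $i$ and all $j\in J$. In particular, if $\sigma-2\ell\le\la_i^{(j)}$ for all $i$ and all $j\in J$, then for every $k\ge\ell$
\[
N_k=\sum_{p=\ell}^k\bigl[\Sym^{\sigma-2p}(\g_{-1})\otimes E:\C_{p\theta}\bigr]_\fl\,.
\]
\end{cor}

\begin{proof}
The module $\bM$ is a quotient of $S\otimes E$ by relations of degrees $\la_i^{(j)}+1$. Now apply Theorem~\ref{T:main} and \eqref{eq:m}.
\end{proof}

For $2k>\sigma$ the inequality says that $N_k=N_{k-1}$. This case is the theta level bound of Belkale, Gibney and Mukhopadhyay \cite{BGM}.

\subsection{A positive rule in the exceptional types}

Let $\g$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. Then $J=\{j\}$ and $\theta=\om_j$. Define dominant weights $\pi_1,\pi_2,\pi_3$ by the following table, in Bourbaki's numbering.
\[
\begin{array}{c|c|cccc}
\g&[\fl,\fl]&\theta&\pi_1&\pi_2&\pi_3\\ \hline
F_4&C_3&\om_1&\om_2&2\om_4&2\om_3\\
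E_6&A_5&\om_2&\om_4&\om_1+\om_6&\om_3+\om_5\\
E_7&D_6&\om_1&\om_3&\om_6&\om_4\\
E_8&E_7&\om_8&\om_7&\om_1&\om_6
\end{array}
\]
In each case $|\pi_1|=3$, $|\pi_2|=2$ and $|\pi_3|=4$.

\begin{theorem}\label{T:exc}
Let $a,b\in\Z_{\ge0}$, let $\nu$ be dominant, and let $k\ge\ell=\max(2a,2b,|\nu|)$. Then $N_k(a\theta,b\theta,\nu)=0$ unless
\[
\nu=d\theta+c\pi_1+r\pi_2+s\pi_3\qquad\text{with } d,c,r,s\in\Z_{\ge0}.
\]
For such $\nu$, the coefficient $N_k(a\theta,b\theta,\nu)$ is the number of pairs $(u,e)\in\Z^2$ such that
\begin{enumerate}
\item $0\le2u\le c$ and $0\le e\le d$, and $e$ is even if $2u=c$;
\item $c+r+2s+u+e\le\min(a,b)$;
\item $\ell\le a+b+d+c-2u-e\le k$.
\end{enumerate}
\end{theorem}

The middle expression in (3) is the threshold level of the pair $(u,e)$.

\begin{example}
In type $E_8$, for $a=b=1$, the summands of $\g\otimes\g$ have highest weights $0$, $\om_1$, $\om_8$, $\om_7$, $2\om_8$, with threshold levels $2,2,3,3,4$. In type $F_4$, for $a=b=2$ and large $k$, the rule gives the $17$ highest weights
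\begin{gather*}
0,\quad \om_1,\quad 2\om_1\ (\text{twice}),\quad 3\om_1,\quad 4\om_1,\quad \om_2,\quad \om_1+\om_2\ (\text{twice}),\quad 2\om_1+\om_2,\\
2\om_2,\quad 2\om_4,\quad \om_1+2\om_4,\quad 2\om_1+2\om_4,\quad 4\om_4,\quad \om_2+2\om_4,\quad 2\om_3 .
\end{gather*}
The corresponding dimensions add up to $1108809=1053^2$, as they should.
\end{example}

\subsection{Proof of Theorem~\ref{T:exc}}

Let $L'$ be the derived group of $L$, and let $U\subset L'$ be the positive maximal unipotent subgroup. A bar denotes the restriction of a weight to $L'$. The $L'$-module $\g_{-1}$ is irreducible and self-dual. Its highest weight vector is $f_j$, of weight $\bar\pi_1$, and its lowest weight vector is $f_{\theta-\al_j}$.

We use the following result of Brion \cite{Br}; see also \cite{LM}. The ring $R=\C[\g_{-1}]^U$ is a polynomial ring on five generators $x_1,x_2,x_3,x_4,Q$, whose degrees and weights are, respectively,
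\begin{equation}\label{eq:Brion}
(1,\bar\pi_1),\quad(2,\bar\pi_2),\quad(3,\bar\pi_1),\quad(4,\bar\pi_3),\quad(4,0).
\end{equation}
In each of these five bidegrees, $R$ is one-dimensional.

For a nonzero polynomial $P$, let $\delta(P)$ be its degree along $f_j$. Let $\kappa(P)$ be the largest of its degrees along the vectors $gf_j$, $g\in L$. An $L'$-equivariant map $F:\g_{-1}\to V_\fl(\nu)^*$ is determined by $P=\pair{F}{v_\nu}$, which can be any element of $R$ of weight $\bar\nu$. The modules $V_\fl(a\theta)$ and $V_\fl(b\theta)$ are one-dimensional, and $\fl=[\fl,\fl]\oplus\C\theta^\vee$. By Proposition~\ref{P:poly}, therefore, $\tau_p(a\theta,b\theta,\nu)$ is the dimension of the space consisting of $0$ and the homogeneous $P\in R$ of weight $\bar\nu$ with
\begin{equation}\label{eq:cond}
\deg P=2a+2b+|\nu|-2p,\qquad \kappa(P)\le\min(a,b),\qquad\delta(P)\le\nu^{(j)}.
\end{equation}
Together with \eqref{eq:Brion}, this shows that $\nu$ must have the stated form, with $d=\nu^{(j)}$.

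\emph{Step 1: the degrees of the generators.} Let $\xi_\beta$ be the coordinates on $\g_{-1}$ dual to the root vectors $f_\beta$, so that $\xi_\beta$ has weight $\beta$. Put $\xi=\xi_{\al_j}$, and take $x_1=\xi_{\theta-\al_j}$. Then $\delta$ is the degree in $\xi$. The $U$-orbit of the line $\C f_{\theta-\al_j}$ is dense in the $L$-orbit of $\C f_j$, so on $R$ the function $\kappa$ is the degree in $x_1$. A homogeneous $P$ lies in the dual of $M(\kappa(P)\theta)$, so Proposition~\ref{P:pres} gives
\begin{equation}\label{eq:bound}
\deg P\le2\kappa(P).
\end{equation}

The operator $\partial_{f_j}$ preserves $R$, lowers degrees by one, and adds $\bar\pi_1$ to weights. By \eqref{eq:Brion} it annihilates $x_1$, $x_2$ and $x_4$.

The monomial $x_1^2$ does not have weight $\bar\pi_2$, so $\kappa(x_2)\le1$. We have $\bar\pi_3=2\bar\pi_1-\bar\al$ for a simple root $\al$ of $\fl$. A monomial $x_1^3\xi_\beta$ of this weight would have $\bar\beta=-\bar\pi_1-\bar\al$, which is below the lowest weight. So $\kappa(x_4)\le2$. By \eqref{eq:bound}, both bounds are equalities.

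The quartic $Q$ has weight $2\theta$. The lowest and highest roots of $\g_1$ are $\al_j$ and $\theta-\al_j$. Hence the only monomial of weight $2\theta$ that is divisible by $\xi^2$ or by $x_1^2$ is $\xi^2x_1^2$. It occurs in $Q$ by \eqref{eq:bound}, and we normalize its coefficient to be $1$. Then $\kappa(Q)=\delta(Q)=2$. We may take $x_3=\partial_{f_j}Q$. Its leading term, both in $\xi$ and in $x_1$, is $2\xi x_1^2$.

Finally, let $y=x_3^2-4Qx_1^2$. It is nonzero, of degree $6$ and weight $2\bar\pi_1$. The terms in $x_1^4$ cancel, so $\kappa(y)=3$ by \eqref{eq:bound}. Since $\partial_{f_j}x_3=2x_1^2$, we have $\partial_{f_j}y=0$. In summary:
\[
\begin{array}{c|cccccc}
&x_1&x_2&x_3&x_4&Q&y\\ \hline
\deg&1&2&3&4&4&6\\
\kappa&1&1&2&2&2&3\\
\delta&0&0&1&0&2&0
\end{array}
\]

\emph{Step 2: a basis adapted to both degrees.} The ring $R$ is free over $\C[x_1,x_2,x_4,Q,y]$, with basis $1,x_3$. The weights $\bar\pi_1,\bar\pi_2,\bar\pi_3$ are linearly independent. So the elements of $R$ of weight $\bar\nu$ have the basis
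\[
P_{u,e}=x_1^{\,c-2u-\epsilon}\,x_2^{\,r}\,x_4^{\,s}\,y^u\,Q^{(e-\epsilon)/2}\,x_3^{\,\epsilon}.
\]
Here $u,e\ge0$, the number $\epsilon\in\{0,1\}$ is the parity of $e$, and $2u+\epsilon\le c$. From the table,
\[
\deg P_{u,e}=c+2r+4s+4u+2e,\qquad\kappa(P_{u,e})=c+r+2s+u+e,\qquad\delta(P_{u,e})=e .
\]
In a fixed degree, $2u+e$ is constant. The basis elements of that degree therefore have pairwise distinct values of $\kappa$, and pairwise distinct values of $\delta$. It follows that the space \eqref{eq:cond} is spanned by the $P_{u,e}$ that it contains.

The conditions on $\kappa$ and $\delta$, with $2u+\epsilon\le c$, are (1) and (2). Since $|\nu|=2d+3c+2r+4s$, the condition on the degree reads $p=a+b+d+c-2u-e$. Summing over $\ell\le p\le k$, as in Theorem~\ref{T:main}, gives (3). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tensor products}\label{s5}

Multiplicities do not decrease when one adds to $(\la,\mu,\nu)$ a triple that has a nonzero invariant. The triple $(\theta,0,0)$ has none. Nevertheless, in the model above, adding $\theta$ to one weight only weakens relations. We return to an arbitrary $\g$ of rank at least two.

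\begin{cor}\label{C:mono}
Suppose that $|\la|<\ell=\max(|\mu|,|\nu|)$. Then for all $k\ge\ell$,
\[
N_k(\la,\mu,\nu)\le N_{k+1}(\la+\theta,\mu,\nu).
\]
In particular, if $|\la|<|\mu|$, then the $\g$-module $V(\la)\otimes V(\mu)$ embeds in $V(\la+\theta)\otimes V(\mu)$.
\end{cor}

\begin{proof}
We have $V_\fl(\la+\theta)=V_\fl(\la)\otimes\C_\theta$ and $(\la+\theta)^{(j)}\ge\la^{(j)}$. So Proposition~\ref{P:pres} gives an $\fl$-equivariant surjection of $S$-modules $M(\la+\theta)\to M(\la)\otimes\C_\theta$. Tensoring over $S$ with $M(\mu)$ and $M(\nu)$ yields
\[
\tau_p(\la,\mu,\nu)\le\tau_{p+1}(\la+\theta,\mu,\nu).
\]
If $p\ge\ell$, then $p+1\ge\max(|\la|+2,|\mu|,|\nu|)$, so Theorem~\ref{T:main} applies to both sides. Summing over $\ell\le p\le k$ gives the inequality. The last statement follows by taking $k$ large for each $\nu$.
\end{proof}

The strict inequality $|\la|<|\mu|$ cannot be replaced by a weak one. If $V(\mu)=V(\la)^*$, then the trivial module occurs in $V(\la)\otimes V(\mu)$ but not in $V(\la+\theta)\otimes V(\mu)$.

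%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Be} A.~Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem{BKMW} L.~B\'egin, A.~N.~Kirillov, P.~Mathieu and M.~A.~Walton, \emph{Berenstein--Zelevinsky triangles, elementary couplings, and fusion rules}, Lett. Math. Phys. \textbf{28} (1993), 257--268.

\bibitem{BMW} L.~B\'egin, P.~Mathieu and M.~A.~Walton, \emph{$\widehat{su}(3)_k$ fusion coefficients}, Modern Phys. Lett. A \textbf{7} (1992), 3255--3265.

\bibitem{BGM} P.~Belkale, A.~Gibney and S.~Mukhopadhyay, \emph{Vanishing and identities of conformal blocks divisors}, Algebr. Geom. \textbf{2} (2015), 62--90.

\bibitem{Br} M.~Brion, \emph{Invariants d'un sous-groupe unipotent maximal d'un groupe semi-simple}, Ann. Inst. Fourier \textbf{33} (1983), 1--27.

\bibitem{BKPT} A.~S.~Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, \emph{The puzzle conjecture for the cohomology of two-step flag manifolds}, J. Algebraic Combin. \textbf{44} (2016), 973--1007.

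\bibitem{CMW} C.~J.~Cummins, P.~Mathieu and M.~A.~Walton, \emph{Generating functions for WZNW fusion rules}, Phys. Lett. B \textbf{254} (1991), 386--390.

\bibitem{FSV} B.~Feigin, V.~Schechtman and A.~Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. II}, Comm. Math. Phys. \textbf{170} (1995), 219--247.

\bibitem{FF} A.~J.~Feingold and S.~Fredenhagen, \emph{A new perspective on the Frenkel--Zhu fusion rule theorem}, J. Algebra \textbf{320} (2008), 2079--2100.

\bibitem{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem{GW} D.~Gepner and E.~Witten, \emph{String theory on group manifolds}, Nuclear Phys. B \textbf{278} (1986), 493--549.

\bibitem{KMSW} A.~N.~Kirillov, P.~Mathieu, D.~S\'en\'echal and M.~A.~Walton, \emph{Can fusion coefficients be calculated from the depth rule?}, Nuclear Phys. B \textbf{391} (1993), 651--674.

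\bibitem{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals. Extended abstract}, arXiv:1211.6019.

\bibitem{LNSSS2} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals II. Alcove model, path model, and $P=X$}, arXiv:1402.2203.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel, \emph{Series of Lie groups}, Michigan Math. J. \textbf{52} (2004), 453--479.

\bibitem{Te} C.~Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. \textbf{173} (1995), 265--311.

\bibitem{Te2} C.~Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. \textbf{134} (1998), 1--57.

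\bibitem{Wa} M.~A.~Walton, \emph{Fusion rules in Wess--Zumino--Witten models}, Nuclear Phys. B \textbf{340} (1990), 777--790.

\end{thebibliography}

\end{document}
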